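\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\Large\bf Normal approximation of finite Poisson chaos expansions:\\[2pt]
contractions, cumulants and a single majorant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: We give a short proof of the theorem of Lachi\`eze-Rey and Peccati (2011) on finite sums of multiple Poisson integrals, which bounds the distance to the Gaussian law by contractions and, for nonnegative kernels, characterizes the central limit theorem by the fourth cumulant. The proof compares the error terms of Stein's method, and the fourth moment, with one nonnegative function on finite sets. It treats all chaoses at once and does not need the integrability assumptions of the original statement. For nonnegative kernels, the same function also gives a fourth moment bound with an absolute constant.}

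\section{Introduction}

Let $F$ be a finite sum of multiple Wiener--It\^o integrals with respect to a Poisson measure, with variance $\sigma^2$. The main theorem of Lachi\`eze-Rey and Peccati \cite[Theorem 3.12]{LRP} bounds the Wasserstein distance from $F$ to a Gaussian variable by a quantity $B_3$, built from the contractions of the kernels. For nonnegative kernels it shows that $B_3$ tends to zero when the fourth cumulant does, and that under uniform integrability both conditions are equivalent to the central limit theorem. Our purpose is to prove this result, restated as Theorem \ref{t:main}, in a simpler way.

We regard all the kernels of $F$ as one function of a finite set of points. Adding up the absolute values of the nontrivial contractions gives a second such function, $R$, whose $L^2$ norm we call $\rho$. The proof then has three steps.
\begin{itemize}
\item[--] In Lemma \ref{l:compare} we note that $\rho$ is comparable with $\sigma B_3$, because $R$ is a sum of boundedly many nonnegative terms.
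\item[--] In Theorem \ref{t:bound} we show that both error terms of Stein's method have kernels bounded \emph{pointwise} by $R$. This bounds the Wasserstein distance by a multiple of $\rho/\sigma$.
\item[--] In Proposition \ref{p:positive} we show that $\rho^2\le E[F^4]-3\sigma^4$ for nonnegative kernels, by using twice that $(\sum a_i)^2\ge\sum a_i^2$ when all $a_i\ge0$.
\end{itemize}

The proof in \cite{LRP} starts from the Malliavin--Stein inequality of \cite{PSTU} and bounds its two terms by means of \cite[Propositions 5.5 and 5.6]{PZ}. These are computations with symmetrized contractions, and they require several integrability assumptions. The converse direction is proved first on one chaos, through a combinatorial identity for the norm of a symmetrized tensor product. It then needs an analysis of the cross terms in $E[F^4]$, and an inequality between mixed and pure contractions. We quote none of these results. Nothing is symmetrized below, and the converse direction takes a few lines.

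Kolmogorov versions of the bounds were later obtained in \cite{ET,Schulte}. For a \emph{single} multiple integral, the sign condition was removed in \cite{DPa,DVZ} through the spectral theory of the Ornstein--Uhlenbeck generator, which gave a full Poisson analogue of the Gaussian theorem of \cite{NP}; see also \cite{MZ,Zheng} for recent refinements. The work closest to ours is that of D\"obler and Peccati \cite{DPb}, who combine the spectral approach with a general multiplication formula to express the fourth moment condition on one chaos through sums of symmetrized contractions. We need neither the spectral theory nor the exchangeable pairs of \cite{DVZ}.

\subsection{Poisson measures and contractions}

Let $\eta$ be a Poisson measure on a Borel space $(Z,\mathscr Z)$, with $\sigma$-finite non-atomic control $\mu$. All random variables are functions of $\eta$ unless stated otherwise, and $I_m$ is the multiple integral of order $m$ with respect to $\eta-\mu$. We consider
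\begin{equation}\label{e:F}
F=\sum_{i=1}^k I_{q_i}(f_i),\qquad 1\le q_1<\dots<q_k=:q,\qquad \sigma^2=E[F^2]>0,
\end{equation}
where $f_i\in L^2(\mu^{q_i})$ is symmetric. Nothing else is assumed about the kernels. We put $\kappa_4(F)=E[F^4]-3\sigma^4$, which may be infinite. The letter $N$ denotes a standard Gaussian variable, and $d_W(X,Y)$ is the supremum of $|E[h(X)]-E[h(Y)]|$ over $1$-Lipschitz functions $h$.

For $0\le l\le r\le q_i\wedge q_j$, the \emph{contraction} $f_i\star_r^l f_j$ is the function
\[
f_i\star_r^l f_j\,(y,s,t)=\int_{Z^l}f_i(x,y,s)f_j(x,y,t)\,\mu^l(dx),
\qquad (y,s,t)\in Z^{r-l}\times Z^{q_i-r}\times Z^{q_j-r},
\]
with no integration when $l=0$. By the Cauchy--Schwarz inequality it is defined almost everywhere. Writing $\|\cdot\|_p$ for the norm of $L^p(\mu^m)$, whatever $m$ is, we set as in \cite{LRP}
\begin{equation}\label{e:B3}
B_3(F;\sigma)=\frac1\sigma\Big\{\max\nolimits_1\|f_i\star_r^l f_i\|_2+\max\nolimits_2\|f_i\star_r^l f_j\|_2+\max_i\|f_i\|_4^2\Big\}\in[0,\infty].
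\end{equation}
Here $\max_1$ is taken over all $i$ and $1\le l\le r\le q_i$ with $l<q_i$, and $\max_2$ over all $i<j$ and $1\le l\le r\le q_i$. An empty maximum is zero.

\begin{prob}\label{p:prob}
With constants depending only on $q$, bound $d_W(F,\sigma N)$ by $B_3(F;\sigma)$ and, when every $f_i$ is nonnegative, bound $\sigma B_3(F;\sigma)$ by $\sqrt{\kappa_4(F)}$.
\end{prob}

\begin{rem}[Borrowed ideas]
The integration by parts in the proof of Theorem \ref{t:bound} is that of \cite{PSTU}, and the use of positivity to discard terms comes from \cite{LRP}. Formula \eqref{e:product} is an unsymmetrized form of the classical multiplication formula \cite{Surgailis}. Its derivation from the Leibniz rule, and Lemma \ref{l:parseval}, follow \cite{DPb}. Integration over finite sets is due to Guichardet \cite{Guichardet} and is the usual language of Maassen's kernel calculus; see \cite{Meyer}. Our contribution is to reduce both halves of Problem \ref{p:prob} to pointwise comparisons with $R$.
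\end{rem}

Section \ref{s:prep} fixes the notation and lists the four textbook facts that we use. Section \ref{s:main} contains the proof. Section \ref{s:absolute} and the Appendix are complements on which the proof does not depend.

\section{Preparation}\label{s:prep}

\subsection{Integration over finite sets}

The letters $S,A,B,U$ denote finite subsets of $Z$, and $S\cup z$ stands for $S\cup\{z\}$. A symmetric function of $m$ variables is identified with a function of $m$-point sets. We write
\[
\int g(S)\,dS=g(\emptyset)+\sum_{m\ge1}\frac1{m!}\int_{Z^m}g(\{z_1,\dots,z_m\})\,\mu^m(dz_1,\dots,dz_m).
\]
Since $\mu$ has no atoms, distinct variables of integration are almost everywhere disjoint. The identity $\binom{a+b}{a}/(a+b)!=1/(a!\,b!)$ gives, for nonnegative or absolutely integrable integrands,
\begin{align}
\int\sum_{A\subset S}h(A,S\setminus A)\,dS&=\iint h(A,B)\,dA\,dB,\label{e:split}\\
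\int|S|\,g(S)\,dS&=\iint g(S\cup z)\,\mu(dz)\,dS.\label{e:point}
\end{align}
Statements involving $z$ or a finite set are meant to hold almost everywhere.

\subsection{Four standard facts}

Let $D_zG=G(\eta+\delta_z)-G(\eta)$. These operators commute, so we may define
\[
D_S=\prod_{z\in S}D_z,\qquad \wh G(S)=E[D_SG].
\]
In particular $\wh G(\emptyset)=E[G]$ and $\wh{D_AG}(U)=\wh G(A\cup U)$.

\begin{itemize}
\item[(A)] \emph{Fock representation} \cite[Theorems 18.6 and 18.10]{LP}. If $G,H\in L^2(P)$, then $\wh G,\wh H$ are well defined and $E[GH]=\int\wh G\,\wh H\,dS$. On $m$-point sets, $\wh G$ is $m!$ times the $m$th kernel in the chaos expansion of $G$.
\item[(B)] \emph{Differences of multiple integrals} \cite{Last}. For symmetric $g\in L^2(\mu^m)$ one has $D_zI_m(g)=mI_{m-1}(g(z,\cdot))$.
\item[(C)] \emph{Poincar\'e inequality} \cite[Corollary 18.8]{LP}. If $G\in L^1(P)$, then $E[G^2]\le E[G]^2+\int E[(D_zG)^2]\,\mu(dz)$.
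\item[(D)] \emph{Stein's equation} \cite[Lemma 2.4]{CGS}. If $h$ is $1$-Lipschitz, there is a function $\varphi$ with $\varphi'(x)-x\varphi(x)=h(x)-E[h(N)]$, such that $|\varphi'|\le1$ and $\varphi'$ is $2$-Lipschitz.
\end{itemize}

\subsection{Products}

\begin{lemma}\label{l:parseval}
Suppose that $D_SG\in L^1(P)$ for almost every $S$, including $S=\emptyset$, and that $D_SG=0$ for $|S|>M$. Then $E[G^2]=\int\wh G^2\,dS$, where both sides may be infinite.
\end{lemma}

\begin{proof}
Iterating (C) gives $E[G^2]\le M!\int\wh G^2\,dS$. Hence $G\in L^2(P)$ if either side is finite, and then (A) applies.
\end{proof}

Iterating the rule $D_z(GH)=(D_zG)H+G\,D_zH+D_zG\,D_zH$ gives
\begin{equation}\label{e:leibniz}
D_S(GH)=\sum_{A\cup B=S}D_AG\,D_BH,
\end{equation}
where the sum is over ordered pairs of subsets, which may overlap or be empty. Let $G$ and $H$ have chaos expansions of order at most $q$. By (B), $D_AG$ and $D_AH$ are square-integrable, and they vanish for $|A|>q$. So Lemma \ref{l:parseval} applies to $GH$. Taking expectations in \eqref{e:leibniz} and using (A) in each term, we get
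\begin{equation}\label{e:product}
\wh{GH}(S)=\sum_{A\cup B=S}\int\wh G(A\cup U)\,\wh H(B\cup U)\,dU .
\end{equation}

\section{Normal approximation of finite sums of chaoses}\label{s:main}

\subsection{The majorant}

Let $F$ be as in \eqref{e:F} and put $f=\wh F$. Thus $f=q_i!f_i$ on $q_i$-point sets, $f=0$ elsewhere, and $\int f^2\,dS=\sigma^2$. Define
\[
c_l(A,B)=\int_{|U|=l}f(A\cup U)f(B\cup U)\,dU,\qquad l\ge0 .
\]
This is zero unless $|A|+l=q_i$ and $|B|+l=q_j$ for some $i,j$, in which case
\begin{equation}\label{e:c}
c_l(A,B)=\frac{q_i!\,q_j!}{l!}\,f_i\star_r^lf_j\,(A\cap B,\,A\setminus B,\,B\setminus A),\qquad r=l+|A\cap B|.
\end{equation}

\begin{defi}
Set $R(\emptyset)=0$ and, for $S\ne\emptyset$,
\[
R(S)=\sum_{A\cup B=S}\ \sum_{l:\ l+|A\cap B|\ge1}|c_l(A,B)|.
\]
We write $\rho=\rho(F)=\big(\int R^2\,dS\big)^{1/2}$. Note that $R(S)=0$ for $|S|\ge2q$.
\end{defi}

\begin{lemma}\label{l:compare}
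There is a constant $K$, depending only on $q$, such that
\[
K^{-1}\rho\le\sigma B_3(F;\sigma)\le K\rho .
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the largest of the norms $\|f_i\star_r^lf_j\|_2$ with $r\ge1$ and $r+l<q_i+q_j$. By \eqref{e:c}, for each $1\le m<2q$ the restriction of $R$ to $m$-point sets is a sum of at most $3^m(q+1)$ terms. Each term is the absolute value of one of these contractions, with its variables permuted, times a number in $[1,(q!)^2]$. Each of the contractions occurs for some $m$. As the terms are nonnegative, $\rho$ and $\beta$ are comparable up to constants depending on $q$.

Since $\|f_i\|_4^2=\|f_i\star_{q_i}^0f_i\|_2$, all norms in \eqref{e:B3} are at most $\beta$, so $\sigma B_3\le3\beta$. Conversely, the norms defining $\beta$ that have $l\ge1$ appear in \eqref{e:B3}. For $l=0$, the Fubini theorem gives
\[
\|f_i\star_r^0f_j\|_2^2=\int_{Z^r}(f_i\star_{q_i}^{q_i-r}f_i)\,(f_j\star_{q_j}^{q_j-r}f_j)\,d\mu^r\le(\sigma B_3)^2,
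\]
because the $L^2$ norms of both factors appear in \eqref{e:B3}. Hence $\beta\le\sigma B_3$.
\end{proof}

\subsection{A bound for kernels of arbitrary sign}

\begin{thm}\label{t:bound}
For $F$ as in \eqref{e:F}, one has $d_W(F,\sigma N)\le(1+\sqrt{2q})\,\rho/\sigma$.
\end{thm}

\begin{proof}
By scaling we may take $\sigma=1$, and we may assume $\rho<\infty$. Put
\[
u_z=D_z\sum_i q_i^{-1}I_{q_i}(f_i),\qquad T=\int u_z\,D_zF\,\mu(dz).
\]
Then $\wh{u_z}(S)=f(S\cup z)/(|S|+1)$. By (A) and \eqref{e:point}, $\int E[u_z^2]\,\mu(dz)\le1$ and $\int E[(D_zF)^2]\,\mu(dz)\le q$.

\smallskip
\noindent\emph{Stein's method.} Take $h$ and $\varphi$ as in (D), and let $G=\varphi(F)$. Both $G$ and $D_zG$ are square-integrable, since $\varphi$ is Lipschitz. By (A), \eqref{e:point} and $f(\emptyset)=0$,
\[
E[FG]=\iint\frac{f(S\cup z)}{|S|+1}\,\wh G(S\cup z)\,\mu(dz)\,dS=\int E[u_zD_zG]\,\mu(dz).
\]
Taylor's formula gives $D_zG=\varphi'(F)D_zF+\Delta_z$ with $|\Delta_z|\le(D_zF)^2$. Therefore
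\begin{equation}\label{e:stein}
\big|E[h(F)]-E[h(N)]\big|=\big|E[\varphi'(F)-FG]\big|\le E|1-T|+\Big|\int E[u_z\Delta_z]\,\mu(dz)\Big|.
\end{equation}

\smallskip
\noindent\emph{The first term.} For almost every $A$, both $D_Au_z$ and $D_AD_zF$ lie in $L^2(P\otimes\mu)$, by (B). By \eqref{e:leibniz} and the Cauchy--Schwarz inequality, $D_S$ and $E$ may therefore be taken inside the integral defining $T$, and Lemma \ref{l:parseval} applies to $T$. Using \eqref{e:product} and then \eqref{e:point},
\begin{equation}\label{e:T}
\begin{split}
\wh T(S)&=\sum_{A\cup B=S}\iint\frac{f(A\cup U\cup z)\,f(B\cup U\cup z)}{|A|+|U|+1}\,\mu(dz)\,dU\\
&=\sum_{A\cup B=S}\ \sum_{l\ge1}\frac{l}{|A|+l}\,c_l(A,B).
\end{split}
\end{equation}
So $E[T]=\wh T(\emptyset)=\int f^2\,dS=1$, and $|\wh T(S)|\le R(S)$ for $S\neq\emptyset$. It follows that $E[(1-T)^2]\le\rho^2$.

\smallskip
\noindent\emph{The second term.} By \eqref{e:product},
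\begin{equation}\label{e:DF2}
\Big|\wh{(D_zF)^2}(S)\Big|=\Big|\sum_{A\cup B=S}\ \sum_{l\ge0}c_l(A\cup z,B\cup z)\Big|\le R(S\cup z),
\end{equation}
because $A\cup z$ and $B\cup z$ intersect and have union $S\cup z$. Lemma \ref{l:parseval} and \eqref{e:point} give
\begin{equation}\label{e:DF4}
\int E[(D_zF)^4]\,\mu(dz)\le\int|S|\,R(S)^2\,dS\le2q\,\rho^2 .
\end{equation}
By the Cauchy--Schwarz inequality, the last term in \eqref{e:stein} is at most $\sqrt{2q}\,\rho$.
\end{proof}

\subsection{A bound for nonnegative kernels}

\begin{prop}\label{p:positive}
If $f_i\ge0$ for every $i$, then $\rho^2\le\kappa_4(F)$.
\end{prop}

\begin{proof}
Every $c_l$ is now nonnegative. So \eqref{e:product} reads, for $S\ne\emptyset$,
\[
\wh{F^2}(S)=W(S)+R(S),\qquad\text{where}\quad W(S)=\sum_{A\subset S}f(A)f(S\setminus A).
\]
The terms of $W(S)$ are nonnegative and come in equal pairs, indexed by $A$ and $S\setminus A$. Hence $W(S)^2\ge2\sum_{A\subset S}f(A)^2f(S\setminus A)^2$, and \eqref{e:split} gives $\int W^2\,dS\ge2\sigma^4$. As $W(\emptyset)=0$ and $\wh{F^2}(\emptyset)=\sigma^2$, Lemma \ref{l:parseval} yields
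\[
E[F^4]=\sigma^4+\int(W+R)^2\,dS\ \ge\ \sigma^4+2\sigma^4+\rho^2.\qedhere
\]
\end{proof}

\subsection{Criteria for the central limit theorem}

Fix $k$ and $q_1<\dots<q_k$. For $n\ge1$ let $F_n=\sum_iI_{q_i}(f_i^{(n)})$ be as in \eqref{e:F}, with variance $\sigma_n^2$. The Poisson measure and its control may depend on $n$. The next statement is \cite[Theorem 3.12]{LRP}, without Assumption 3.1 of that paper.

\begin{thm}\label{t:main}
Suppose that $\sigma_n^2\to\sigma^2\in(0,\infty)$.
\begin{enumerate}
\item[\rm1.] There is a constant $C_0$, depending only on $q_k$, such that for every $n$
\[
d_W(F_n,\sigma N)\le C_0\,B_3(F_n;\sigma_n)+\frac{\sqrt{2/\pi}}{\sigma_n\vee\sigma}\,|\sigma_n^2-\sigma^2|.
\]
Thus $B_3(F_n;\sigma_n)\to0$ implies that $F_n$ converges to $\sigma N$ for $d_W$, and hence in law.
\item[\rm2.] If all the kernels $f_i^{(n)}$ are nonnegative and $\kappa_4(F_n)\to0$, then $B_3(F_n;\sigma_n)\to0$.
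\item[\rm3.] If all the kernels are nonnegative and $(F_n^4)_{n\geq1}$ is uniformly integrable, the following are equivalent:
\[
{\rm(a)}\ \ d_W(F_n,\sigma N)\to0;\qquad{\rm(b)}\ \ B_3(F_n;\sigma_n)\to0;\qquad{\rm(c)}\ \ \kappa_4(F_n)\to0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
1. Theorem \ref{t:bound} and Lemma \ref{l:compare} give $d_W(F_n,\sigma_nN)\le C_0B_3(F_n;\sigma_n)$ with $C_0=(1+\sqrt{2q})K$. It remains to add
\[
d_W(\sigma_nN,\sigma N)\le|\sigma_n-\sigma|\,E|N|=\sqrt{2/\pi}\ \frac{|\sigma_n^2-\sigma^2|}{\sigma_n+\sigma}.
\]

2. Lemma \ref{l:compare} and Proposition \ref{p:positive} give $B_3(F_n;\sigma_n)\le K\sqrt{\kappa_4(F_n)}/\sigma_n$.

3. We have just shown that (c) implies (b) and that (b) implies (a). Under (a), uniform integrability gives $E[F_n^4]\to3\sigma^4$, which is (c).
\end{proof}

\section{A complement: constants that do not depend on the order}\label{s:absolute}

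The order $q$ enters Theorem \ref{t:bound} only through \eqref{e:DF4}, and a weighted Cauchy--Schwarz inequality removes it. For a single chaos, fourth moment bounds with absolute constants are known for kernels of any sign \cite{DPa,DVZ}. We are not aware of an earlier bound of this kind for general expansions with nonnegative kernels. Besides (A)--(D), we use the thinning theorem and the Mecke formula \cite[Chapters 4 and 5]{LP}.

\begin{thm}
For $F$ as in \eqref{e:F}, one has $d_W(F,\sigma N)\le2\rho/\sigma$. Moreover, if $F\in L^4(P)$ is centered, has variance $\sigma^2>0$, and has a finite or infinite chaos expansion with nonnegative kernels, then
\[
d_W(F,\sigma N)\le\frac2\sigma\sqrt{\kappa_4(F)}.
\]
\end{thm}

\begin{proof}
Let $\eta_t$ be obtained by keeping each point of $\eta$ independently with probability $t\in(0,1)$. It is a Poisson measure with control $t\mu$, independent of $\eta-\eta_t$. For $G\in L^2(P)$, the expected iterated differences of $E[G\mid\eta_t]$, as a function of $\eta_t$, are therefore again given by $\wh G$. Applying (A) to $\eta_t$ yields $E\big[E[G\mid\eta_t]^2\big]=\int t^{|S|}\wh G(S)^2\,dS$. (This is a form of Mehler's formula; compare \cite[Chapter 20]{LP}.) Consequently
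\[
\|G\|_*^2:=\int\frac{\wh G(S)^2}{|S|+1}\,dS=\int_0^1E\big[E[G\mid\eta_t]^2\big]\,dt ,
\]
so $|G|\le H\in L^2(P)$ implies $\|G\|_*\le\|H\|_*$.

Return to \eqref{e:stein}, with $\sigma=1$ and $\rho<\infty$. By (A) and the Cauchy--Schwarz inequality,
\[
|E[u_z\Delta_z]|\le\|D_zF\|_*\,\|\Delta_z\|_*\le\|D_zF\|_*\,\|(D_zF)^2\|_* .
\]
By \eqref{e:point} and \eqref{e:DF2}, $\int\|D_zF\|_*^2\,\mu(dz)=1$ and $\int\|(D_zF)^2\|_*^2\,\mu(dz)\le\rho^2$. The last term in \eqref{e:stein} is thus at most $\rho$, which proves the first claim.

Now let $F$ be as in the second claim, and define $R$ and $\rho$ from $f=\wh F$ as before. If $\mu(C)<\infty$, the Mecke formula gives
\[
\int_{C^m}E\big[F(\eta+\delta_{z_1}+\dots+\delta_{z_m})^2\big]\,d\mu^m\le E[F^2\eta(C)^m]<\infty .
\]
So $D_AF\in L^2(P)$ for almost every $A$, and \eqref{e:product} holds for $F^2$. The proof of Proposition \ref{p:positive}, with (A) in place of Lemma \ref{l:parseval}, shows that $\rho(F)^2\le\kappa_4(F)$. The partial sums $F_{\le m}$ of the expansion converge to $F$ in $L^2(P)$, and $\rho(F_{\le m})\le\rho(F)$ by positivity. Apply the first claim to $F_{\le m}$ and let $m\to\infty$.
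\end{proof}

\section{Appendix: the bound in terms of Malliavin operators}

We check that the argument also gives \cite[Theorem 3.5]{LRP}, from which Point 1 of Theorem \ref{t:main} was originally deduced. In Malliavin notation, $u=-DL^{-1}F$ and $T=\langle DF,-DL^{-1}F\rangle_{L^2(\mu)}$. That theorem bounds
\[
B_2=\frac1\sigma\,E[(\sigma^2-T)^2]^{1/2}+\frac1{\sigma^2}\int E\big[(D_zF)^2|u_z|\big]\,\mu(dz)
\]
by a multiple of $B_3$. The proof of Theorem \ref{t:bound} shows that $B_2\le(1+\sqrt{2q})\rho/\sigma\le C_0B_3$.

The same theorem allows $\|f_1\|_4^2$ to be replaced by $\|f_1\|_3^3/\|f_1\|_2$ when $q_1=1$. To see this, take $\sigma=1$. The first term of $B_2$ is unaffected, since \eqref{e:T} contains only contractions with $l\ge1$. For the second, put $F'=\sum_{i\ge2}I_{q_i}(f_i)$ and $F''=\sum_{i\ge2}q_i^{-1}I_{q_i}(f_i)$. Then $D_zF=f_1(z)+D_zF'$ and $u_z=f_1(z)+D_zF''$, so
\[
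(D_zF)^2|u_z|\le9\big(|f_1(z)|^3+|D_zF'|^3+|D_zF''|^3\big).
\]
For $G\in\{F',F''\}$, the Cauchy--Schwarz inequality and \eqref{e:DF4} give $\int E|D_zG|^3\,\mu(dz)\le\sqrt2\,q\,\rho(G)$. By Lemma \ref{l:compare}, $\rho(G)$ is bounded in terms of the norms in \eqref{e:B3} that do not involve $f_1$. Finally, $\|f_1\|_3^3\le\|f_1\|_3^3/\|f_1\|_2$ because $\|f_1\|_2\le1$.

\end{document}
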